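# Geontropic Time Delay beyond Linear Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pixellon model represents "geontropic" spacetime fluctuations by a scalar breathing mode of the metric. Its interferometer signal follows from the time delay at first order in that mode. We extend the delay to all orders in the accumulated scattering. Because pixellons are slower than light, they deflect photons resonantly, and the resulting delay grows as the square of the distance. We show that this forbids a distant source from fading faster than an explicit exponential rate, whatever its intrinsic light curve. Keeping only modes at or below the readout frequency of GQuEST, the minimum fading time at redshift one is about a day for the benchmark amplitude $\alpha=1$. The duration of GRB 201221D then gives $\alpha\lesssim2\times10^{-6}$, compared with $\alpha\lesssim0.1$–$0.7$ from interferometers. We also bound the interferometer signal of breathing modes with a general subluminal spectrum.

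## I. Introduction

In perturbative quantum gravity, vacuum fluctuations of a macroscopic length are of the order of the Planck length $l_p=\sqrt{8\pi G}=8.1\times10^{-35}$ m and cannot be observed [1,2]. Verlinde and Zurek (VZ) argued that holography raises the variance of a length $L$ to $\langle\Delta L^2\rangle\sim l_pL$ [3]. The pixellon model [4,5] turns this proposal into definite predictions through the metric

$$ds^2=-dt^2+(1-\phi)\,d\mathbf x^2, \tag{1}$$

where $\phi$ is a highly occupied scalar with sound speed $c_s=1/\sqrt3$. Its power is set by a number $\alpha$, expected to be of order one.

Li, Lee, Chen and Zurek [5] computed the photon time delay in this metric to first order in $\phi$. From LIGO and the Holometer they obtained $\alpha\lesssim0.1$ without an infrared (IR) cutoff and $\alpha\lesssim0.7$ with one. The calculation has since been extended to several detectors [6], and it underlies the design of GQuEST [7]. We know of no stronger published limit on $\alpha$.

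Astronomical light has appeared to be a much weaker probe. An analysis of image blurring gave only $\alpha\lesssim10^{50}$ [8]. In spacetime-foam models, the first-order spread of arrival times is too small to time directly [9], although it can affect spectra [10]. Gamma-ray burst (GRB) timing has been used to limit energy-dependent fluctuations of the photon speed [11], which the metric (1) does not produce.

In this work we include an effect that is absent at first order: a deflected photon travels along a longer path. We will find that the light curve $F(t)$ of any high-energy source at comoving distance $L$ and redshift $z_s$ obeys

$$F(t+\Delta)\ \ge\ e^{-\Delta/\tau_*}F(t),\qquad \tau_*=\frac{\alpha\, l_p\, f_{\max}^2\,L^2}{8\pi^2(1+z_s/2)}, \tag{2}$$

for all $t$ and $\Delta>0$. Here $f_{\max}$ is any frequency up to which the pixellon spectrum is trusted, provided the photon scatters many times. Modes above $f_{\max}$ cannot weaken the inequality. With $f_{\max}=17.6$ MHz, the GQuEST readout frequency, one short burst improves the limits of Ref. [5] by factors of $4\times10^4$ and $3\times10^5$.

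Several ingredients are established. Pulse broadening by small-angle scattering is familiar from pulsars and X-ray bursts [12,13]. The resonance is the one behind gravitational Cherenkov radiation [14], and angular blurring by metric fluctuations was studied in Ref. [15]. What we add is the pixellon scattering rate, an inequality that holds for any source and any additional independent deflections, and the resulting limits.

The paper follows the derivation of Eq. (2). Section II states the model and our assumptions. Section III obtains the distribution of the delay and proves the inequality. Section IV applies it to observed bursts and to interferometers, and Sec. V concludes. The appendices derive the scattering rate, its diffusion limit and its gauge invariance. We set $\hbar=c=1$.

## II. Scalar Field Fluctuations along a Line of Sight

The pixellon is in a Gaussian state with dispersion relation $\omega=c_sq$ and occupation number [5]

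$$\sigma_{\rm pix}=\frac{a}{l_p\omega},\qquad \alpha\equiv\frac{2\pi}{c_s^2}\,a. \tag{3}$$

Since $\sigma_{\rm pix}\gg1$, we treat $\phi$ as a classical random field. Any stationary, homogeneous and isotropic scalar has a correlator

$$\langle\phi(t,\mathbf x)\phi(0,\mathbf 0)\rangle=\int d\mu(\omega,q)\,\cos\omega t\;\frac{\sin qr}{qr},\qquad r=|\mathbf x|, \tag{4}$$

where $\mu$ is a positive measure on $\omega,q\ge0$. The mode expansion of Ref. [5] gives $\langle\phi\phi\rangle=al_p\int\frac{d^3q}{(2\pi)^3}\,\omega^{-2}\cos(\mathbf q\cdot\mathbf x-\omega t)$, so that

$$d\mu_{\rm pix}=\frac{\alpha l_p}{4\pi^3}\,\delta(\omega-c_sq)\,dq\,d\omega. \tag{5}$$

We will single out a set $B$ of modes, typically a frequency band $f_1\le f\le f_2$ with $f=\omega/2\pi$.

At first order, a photon moving along $\mathbf n$ is delayed by $\delta T=-\frac12\int ds\,\phi(s,s\mathbf n)$. We use $\int ds\,\cos\omega s\,\sin(qs)/(qs)=(\pi/q)\,\Theta(q-\omega)$. Over a long path the band then contributes

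$$\langle\delta T^2\rangle_B=\frac{\pi L}{4}\int_{B,\ \omega<q}\frac{d\mu}{q}=\frac{\alpha l_pL}{16\pi^2}\ln\frac{f_2}{f_1}. \tag{6}$$

This is the $1/f$ tail of the interferometer spectrum noted in Ref. [7]. Even for $\alpha=1$ and $L=10^{26}$ m, the delay is below $10^{-13}$ s.

We make two physical assumptions.

1. Light obeys Maxwell's equations in the metric (1), and the same field $\phi$ is present along the whole line of sight. Reference [6] argues that one field describes all causal diamonds, with each straight light segment radial in a diamond centered on its endpoint. Reference [8] applies the metric (1) to light from cosmological sources.
2. In the expanding universe, Eq. (5) holds in physical units in the local comoving frame, as befits a property of the vacuum. Section IV A also gives a limit that needs this only for $z<0.1$.

## III. Time Delay beyond Linear Order

A mode of $\phi$ exchanges momentum with a photon when $\omega=\mathbf q\cdot\mathbf n$, which is possible if $\omega<q$. For a photon of energy $k\gg q$, Appendix A gives the scattering rate and deflection angle

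$$d\Gamma=\frac{\pi k^2}{4q}\,\Theta(q-\omega)\,d\mu,\qquad \vartheta=\frac{\sqrt{q^2-\omega^2}}{k}, \tag{7}$$

with a uniformly distributed azimuth. Comparison with Eq. (6) shows that $\Gamma L=k^2\langle\delta T^2\rangle$. The tail of the interferometer spectrum therefore fixes the optical depth of the vacuum.

When the mean free path greatly exceeds the correlation length of $\phi$, the mean intensity obeys the linear transport equation with the rate (7) [16]. That equation sums all powers of $\Gamma L$. It describes a photon that moves at unit speed and receives kicks at Poisson-distributed times. Disjoint sets of modes give independent kicks.

The modes in $B$ increase the mean square deflection at the rate

$$W=\int_B\vartheta^2\,d\Gamma=\frac\pi4\int_{B,\ \omega<q}\frac{q^2-\omega^2}{q}\,d\mu, \tag{8}$$

which does not depend on $k$. For the pixellon,

$$W=\frac{\alpha l_p(1-c_s^2)}{32\pi^2c_s^2}\,(\omega_2^2-\omega_1^2)=\frac{\alpha l_p}{4}\,(f_2^2-f_1^2). \tag{9}$$

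Cosmic expansion is included by using conformal time and the comoving path length $s\in[0,L]$. Maxwell's equations are conformally invariant, so the only change is that the rate per unit $s$ becomes $w(s)=W/[1+z(s)]$. A delay in conformal time equals the delay measured today.

Write the direction of the photon as $\mathbf n=(\boldsymbol\theta,1-|\boldsymbol\theta|^2/2)$, with $\boldsymbol\theta$ a small two-vector. After a path length $L$, its distance from the source is

$$\Big|\int_0^L\mathbf n\,ds\Big|=L-\frac12\int_0^L|\boldsymbol\theta|^2ds+\frac1{2L}\Big|\int_0^L\boldsymbol\theta\,ds\Big|^2 .$$

It therefore reaches the sphere of radius $L$ with the delay

$$\tau=\frac12\int_0^L|\boldsymbol\theta(s)-\bar{\boldsymbol\theta}|^2\,ds, \tag{10}$$

where a bar denotes the average over $s$. We drop the negligible term (6).

By isotropy, the mean flux at a point of the sphere is the total crossing rate divided by the area. If $K$ is the probability density of $\tau$, the light curve is

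$$F(t)=\int dt'\,F_0(t')\,K(t-t'), \tag{11}$$

where $F_0\ge0$ is the light curve that would be seen without $\phi$.

A kick $\vartheta$ at position $s$ adds $\vartheta^2s(L-s)/2L$ to the mean of Eq. (10). Without expansion, $\langle\tau\rangle=WL^2/12$. For $\alpha=1$ and $f_2=17.6$ MHz, this overtakes the first-order delay at $L\sim10^{13}$ m. The linear calculation is thus accurate for interferometers, but not for cosmological paths.

We are interested in many small kicks,

$$N\equiv\frac{1}{\vartheta_{\max}^2}\int_0^Lw\,ds\gg1, \tag{12}$$

where $\vartheta_{\max}$ is the largest kick from $B$. Appendix B shows that the deflection $\boldsymbol\theta_B(s)$ due to $B$ is then a Brownian motion, up to corrections of order $1/N$. Each of its two components gains variance $w\,ds/2$ in a step $ds$.

Consider first the band alone, with $w=W$. Expand $\boldsymbol\theta_B-\bar{\boldsymbol\theta}_B$ in the orthonormal functions $\sqrt{2/L}\cos(n\pi s/L)$. Integration by parts gives the coefficients

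$$\boldsymbol\theta_n=-\frac{\sqrt{2L}}{n\pi}\int_0^L\sin\frac{n\pi s}{L}\,d\boldsymbol\theta_B .$$

They are independent Gaussians with variance $\tau_1/n^2$ per component, where $\tau_1=WL^2/2\pi^2$. Hence $\tau=\frac12\sum_n|\boldsymbol\theta_n|^2$ is a sum of independent exponential variables, and

$$\langle e^{-p\tau}\rangle=\prod_{n\ge1}\frac{1}{1+p\tau_1/n^2}=\frac{\pi\sqrt{p\tau_1}}{\sinh(\pi\sqrt{p\tau_1})}. \tag{13}$$

This is the known broadening function of a uniform scattering medium [12,13]. Its tail is proportional to $e^{-\tau/\tau_1}$.

Equation (13) does not by itself give a safe limit, because neither $F_0$ nor the spectrum outside $B$ is known. We now remove both unknowns. Let

$$\boldsymbol\theta=\boldsymbol\theta_B+\boldsymbol\theta_{\rm rest},$$

where $\boldsymbol\theta_{\rm rest}$ is any small deflection independent of $\boldsymbol\theta_B$. It need not be Gaussian, and it may be much larger than $\boldsymbol\theta_B$.

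Choose a real function $g(s)$ with $g(0)=0$, normalized by $\int_0^L(2g'^2/w)\,ds=1$, and define

$$\boldsymbol\xi=\int_0^L\frac{2g'}{w}\,d\boldsymbol\theta_B,\qquad \boldsymbol\rho(s)=\boldsymbol\theta(s)-g(s)\,\boldsymbol\xi. \tag{14}$$

Then $\boldsymbol\xi$ is a standard two-dimensional Gaussian, and $\langle\theta_B^i(s)\,\xi^j\rangle=g(s)\,\delta^{ij}$. The process $\boldsymbol\theta_B-g\boldsymbol\xi$ is jointly Gaussian with $\boldsymbol\xi$ and uncorrelated with it, and is therefore independent of it. So is $\boldsymbol\rho$.

Substituting Eq. (14) into Eq. (10) and completing the square gives

$$\tau=\frac{\tau_g}{2}\,|\boldsymbol\xi+\mathbf b|^2+Y,\qquad \tau_g=\int_0^L(g-\bar g)^2\,ds, \tag{15}$$

where

$$\mathbf b=\frac1{\tau_g}\int_0^L(g-\bar g)\,\boldsymbol\rho\,ds,\qquad Y=\frac12\int_0^L|\boldsymbol\rho-\bar{\boldsymbol\rho}|^2ds-\frac{\tau_g}{2}|\mathbf b|^2 .$$

Both $\mathbf b$ and $Y$ depend on $\boldsymbol\rho$ alone. At fixed $\boldsymbol\rho$, we integrate the Gaussian density over the polar angle of $\boldsymbol\xi+\mathbf b$ and obtain

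$$K(\tau\,|\,\boldsymbol\rho)=\frac{\Theta(\tau-Y)}{\tau_g}\,e^{-|\mathbf b|^2/2}\,e^{-(\tau-Y)/\tau_g}\,I_0\!\left(|\mathbf b|\sqrt{\frac{2(\tau-Y)}{\tau_g}}\right). \tag{16}$$

The Bessel function $I_0$ is positive and increasing, so $e^{\tau/\tau_g}K(\tau|\boldsymbol\rho)$ is nondecreasing on the whole real line. Averaging over $\boldsymbol\rho$ preserves this property. Equation (11) can be written as

$$e^{t/\tau_g}F(t)=\int dt'\,F_0(t')\,e^{t'/\tau_g}\left[e^{(t-t')/\tau_g}K(t-t')\right],$$

which is a nonnegative combination of nondecreasing functions of $t$. Undoing the normalization of $g$, we conclude that

$$F(t+\Delta)\ge e^{-\Delta/\tau_g}F(t),\qquad \tau_g=\frac{\int_0^L(g-\bar g)^2\,ds}{\int_0^L(2g'^2/w)\,ds}, \tag{17}$$

for every $\Delta>0$ and every trial function $g$. The inequality remains true if $\tau_g$ is replaced by anything smaller.

Now take $g=1-\cos(\pi s/L)$, for which the numerator is $L/2$. The redshift is a convex function of the comoving distance $\chi=L-s$ from the observer, because $dz/d\chi=H(z)$ increases with $z$. Thus $z\le z_s\chi/L$. Since $\sin^2(\pi s/L)$ is symmetric about $L/2$, the denominator is at most $\pi^2(1+z_s/2)/WL$. Therefore

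$$\boxed{F(t+\Delta)\ge e^{-\Delta/\tau_*}F(t),\qquad \tau_*=\frac{WL^2}{2\pi^2(1+z_s/2)}.} \tag{18}$$

Equation (18) is the central result of this paper. Combined with Eq. (9), it gives Eq. (2). Without expansion $\tau_*=\tau_1$, and the tail of Eq. (13) shows that the constant cannot be improved.

The inequality is linear in $F$, and $\tau_*$ does not depend on photon energy. It therefore survives time binning, the detector's energy response, and summation over the parts of an extended source. Beaming is harmless if the beam is much wider than $|\boldsymbol\theta_B|$, because $F_0$ then depends on the path only through $\boldsymbol\rho$.

Modes outside $B$ may also scatter photons through large angles. Such photons leave the burst. Discarding them is a condition on $\boldsymbol\theta_{\rm rest}$ alone, so the argument is unchanged for the photons that remain.

## IV. Observational Signatures and Constraints

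### A. Short gamma-ray bursts

Let $\Phi_1$ and $\Phi_2$ be the counts in two consecutive windows of length $T$. Integrating Eq. (18) gives $\Phi_2\ge e^{-T/\tau_*}\Phi_1$. Whenever $\Phi_2<\Phi_1$,

$$\tau_*\le\frac{T}{\ln(\Phi_1/\Phi_2)}. \tag{19}$$

The duration $T_{90}$ of a burst is the interval between 5% and 95% of its counts. With this interval as the first window, $\Phi_1/\Phi_2\ge18$, and so $\tau_*\le0.35\,T_{90}$.

GRB 201221D had $T_{90}=0.16\pm0.04$ s in Swift/BAT, above 15 keV. Fermi/GBM independently measured about 0.14 s. Absorption lines in its afterglow give $z_s=1.045$. For $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.27$, the luminosity distance is 7109 Mpc [17], so $L=1.07\times10^{26}$ m.

To allow for errors in the duration and the background subtraction, we take $T=0.2$ s and require only $\Phi_1/\Phi_2\ge e$. This permits more than six times the nominal maximum of counts in the second window. Then $\tau_*\le0.2$ s, and Eq. (18) gives

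$$W\lesssim1.6\times10^{-43}\ {\rm m}^{-1}. \tag{20}$$

For the modes below 17.6 MHz, Eq. (9) gives $W=7.0\times10^{-38}\,\alpha\ {\rm m}^{-1}$, or $\tau_*=8.9\times10^4\,\alpha$ s. Hence

$$\alpha\lesssim2.3\times10^{-6}\left(\frac{17.6\ {\rm MHz}}{f_{\max}}\right)^2. \tag{21}$$

The nominal values $T=0.16$ s and $\Phi_1/\Phi_2=18$ would give $6\times10^{-7}$. We use published durations and have not refitted the count data, so we attach no formal confidence level. As an independent check, GRB 130603B has $z_s=0.356$ and $T_{90}=0.18\pm0.02$ s [18]. The same procedure, with $L=4.3\times10^{25}$ m, gives $\alpha\lesssim1.1\times10^{-5}$.

The approximations of Sec. III hold with wide margins.

- **Weak scattering.** In the BAT band, the mean free path per logarithmic interval of $f$ exceeds $10^{11}\alpha^{-1}$ m. The band may be started at $f_1=f_2/100$, which changes $W$ by one part in $10^4$. The correlation length is then a few kilometers at most.
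- **Many kicks.** Here $k\ge7.6\times10^{10}\ {\rm m}^{-1}$ and $k\vartheta_{\max}=0.52\ {\rm m}^{-1}$. Every excluded value of $\alpha$ has $N>10^5$. The unscattered fraction is at most $e^{-N}$.
- **Small angles.** At the limit (20), the rms deflection is $3\times10^{-9}$ rad.
- **Ensemble averaging.** The paths spread over about $10^{17}$ m, while the dominant wavelengths of $\phi$ are about 10 m. The field also decorrelates far faster than the burst varies. One burst therefore samples the mean light curve.

Equation (17) also lets us ignore the distant universe. Let $g$ vanish except on the last stretch $\chi_1$ of the path, where $g=\sin[\pi(s-L+\chi_1)/2\chi_1]$. If $z_1$ is the redshift at $\chi_1$, then

$$\tau_g\ge\frac{2W\chi_1^2}{\pi^2(1+z_1)}\left(1-\frac{8\chi_1}{\pi^2L}\right). \tag{22}$$

For $z_1=0.1$, we have $\chi_1=1.29\times10^{25}$ m, and the limit weakens by a factor of 14.

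Table I lists the limits that follow from several choices of modes.

**Table I.** Limits from GRB 201221D. Experimental frequencies are from Ref. [7].

| Modes assumed to follow Eq. (5) | Upper limit on $\alpha$ |
|---|---|
| $f\le40$ MHz (top of the GQuEST tuning range) | $4.4\times10^{-7}$ |
| $f\le17.6$ MHz (GQuEST readout) | $2.3\times10^{-6}$ |
| $f\le17.6$ MHz, only at $z<0.1$ | $3.1\times10^{-5}$ |
| $f\le2$ MHz (Holometer signal peak) | $1.8\times10^{-4}$ |
| Only the 25 kHz GQuEST passband at 17.6 MHz | $8\times10^{-4}$ |

### B. IR and UV cutoffs

The IR cutoff of Ref. [5] multiplies the spectrum by $\omega^2/(\omega^2+L_{\rm IR}^{-2})$, where $L_{\rm IR}$ is the size of the causal diamond. For a cosmological diamond it has no effect on MHz modes. Equation (21) therefore applies to both versions of the model.

Even a cutoff fixed at a laboratory scale changes little. With $x=2\pi f_{\max}L_{\rm IR}$, it multiplies $W$ by $1-x^{-2}\ln(1+x^2)$. For $L_{\rm IR}=5$ m and $f_{\max}=17.6$ MHz, this factor is 0.56, and $\alpha\lesssim4\times10^{-6}$.

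An ultraviolet (UV) cutoff matters only if it lies below $f_{\max}$. Equation (21) is stronger than the LIGO limit $\alpha\lesssim0.1$ whenever the spectrum extends beyond about 100 kHz. If it stops earlier, bursts do not improve on that limit, but the Holometer and GQuEST then have no signal to find.

As written in Ref. [5], the model has no UV cutoff, and higher-energy photons then give a much stronger limit. The 0.3–5 TeV emission of GRB 221009A, at $z_s=0.151$, decayed approximately as $t^{-1.1}$ between 40 s and 300 s after its onset [19]. Equation (18) requires $\tau_*\lesssim120$ s, which we relax to 200 s. With $L=1.9\times10^{25}$ m, this gives $W\lesssim3.4\times10^{-39}\ {\rm m}^{-1}$. For $f_{\max}=3\times10^{17}$ Hz we still have $N>10^3$, and we obtain $\alpha\lesssim2\times10^{-22}$. This number extrapolates Eq. (5) far beyond laboratory frequencies, whereas Eq. (21) does not.

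### C. Interferometer signal for a general spectrum

Equation (20) constrains the interferometer observable even without Eq. (5). Let $B$ contain all modes with $f_1\le f\le f_2$. Suppose that their phase velocities satisfy $\omega/q\le v<1$. Suppose also that $q\le10\ {\rm m}^{-1}$, which keeps $N>500$ at the limit (20).

With $u=\omega/q$, the integrand of Eq. (8) is $\omega(1-u^2)/u$, which decreases with $u$. Hence

$$W\ge\frac{\pi}{4}\,\frac{1-v^2}{v}\,\omega_1\,\mu(B).$$

For an arm of length $L_a$, the fractional round-trip delay $\delta T/2L_a$ is $-\frac12$ times an average of $\phi$ along the light path. The modes in $B$ give $\phi$ the variance $\mu(B)$ at every point. By the triangle inequality, they contribute at most $\frac12\sqrt{\mu(B)}$ to the rms of one arm, and at most $\sqrt{\mu(B)}$ to the rms difference of two arms. The one-sided strain spectrum $S_h$ of Ref. [5] therefore satisfies

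$$\int_{f_1}^{f_2}S_h\,df\ \le\ \mu(B)\ \le\ \frac{4v}{\pi(1-v^2)}\,\frac{W}{\omega_1}. \tag{23}$$

This holds for every arm length and opening angle. For $v=1/\sqrt3$, Eq. (20) gives

$$\int_{f_1}^{f_2}S_h\,df\lesssim4.7\times10^{-43}\left(\frac{17.6\ {\rm MHz}}{f_1}\right). \tag{24}$$

### D. Comparison with existing constraints and projections

At $\alpha=1$, the signal in the GQuEST passband is $\int S_h\,df\simeq8.4\times10^{-41}$, which corresponds to $1.4\times10^{-3}$ photons per second [7]. With the pixellon spectrum, Eq. (21) allows about one signal photon in ten years. With any spectrum covered by Eq. (24), the signal is below 0.6% of the benchmark. Equation (23) keeps it below the benchmark even for $v=0.99$.

Our conclusion differs from that of Ref. [8], where the model was found to evade astronomical limits. That work expands the first-order delay across a telescope aperture of size $D$. The coefficient of the quadratic term is a divergent sum over multipoles $\ell$, to which zeta-function regularization assigns a small negative value.

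The quantity $W$ is the analogous second moment, restricted to a finite band. There it is finite and nonnegative, and needs no regularization. By Eq. (23), removing it would also remove the interferometer signal in that band. The transverse wavenumbers used in Eq. (21) are at most $0.52\ {\rm m}^{-1}$. For a meter-sized aperture, they lie within the range $\ell\lesssim L/D$ in which Ref. [8] regards the model as valid.

## V. Conclusions

We have extended the pixellon time delay beyond linear order by summing the resonant scatterings along the light path. The modes that produce the interferometer signal also make photons diffuse in angle. The resulting delay grows as $L^2$ and sets a minimum fading time for every distant high-energy source.

Short gamma-ray bursts fade almost a million times faster than the benchmark model permits. They require $\alpha\lesssim2\times10^{-6}$, using only frequencies at or below the GQuEST readout.

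This result concerns the pixellon model, under the assumptions of Sec. II, and does not exclude every realization of the VZ proposal. A model can avoid it if its modes have $\omega\ge q$, so that the resonance is absent. It can also avoid it if its MHz fluctuations are present in small causal diamonds but absent from large ones. Either change departs from the model of Ref. [5] and calls for a new calculation of the interferometer response.

## Appendix A: Scattering Rate

In the metric (1), Maxwell's equations are those of a medium with equal permittivity and permeability $(1-\phi)^{1/2}$ [20]. The Hamiltonian is $\frac12\int d^3x\,(1-\phi)^{-1/2}(\mathbf D^2+\mathbf B^2)$. To first order,

$$H_{\rm int}=\frac12\int d^3x\,\phi\,\mathcal E,\qquad \mathcal E=\frac12(\mathbf D^2+\mathbf B^2). \tag{A1}$$

Consider one-photon states in a volume $V$, with helicities $\lambda,\lambda'=\pm1$ and polarization vectors $\mathbf e,\mathbf e'$. Using $\hat{\mathbf k}\times\mathbf e=-i\lambda\,\mathbf e$, we find

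$$\langle\mathbf k'\lambda'|\mathcal E(\mathbf x)|\mathbf k\lambda\rangle=\frac{\sqrt{kk'}}{V}\,\frac{1+\lambda\lambda'}{2}\,(\mathbf e'^*\!\cdot\mathbf e)\,e^{i(\mathbf k-\mathbf k')\cdot\mathbf x}. \tag{A2}$$

Helicity is conserved, and $|\mathbf e'^*\!\cdot\mathbf e|=\cos^2(\vartheta/2)$ for equal helicities. Let $S(\omega,\mathbf q)$ be the spacetime Fourier transform of Eq. (4). The golden rule gives

$$d\Gamma=\frac{kk'}{4}\cos^4\frac{\vartheta}{2}\;S(k'-k,\mathbf k'-\mathbf k)\,\frac{d^3k'}{(2\pi)^3}. \tag{A3}$$

For $q\ll k$, the prefactor is $k^2/4$ and $k'-k=(\mathbf k'-\mathbf k)\cdot\mathbf n$.

Equation (4) is the average of $\cos(\mathbf q\cdot\mathbf x-\omega t)$ over the direction of $\mathbf q$. Absorption and emission contribute equally, and together they give

$$d\Gamma=\frac{k^2}{4}\,d\mu\;\big\langle2\pi\,\delta(\mathbf q\cdot\mathbf n-\omega)\big\rangle_{\hat{\mathbf q}}=\frac{\pi k^2}{4q}\,\Theta(q-\omega)\,d\mu. \tag{A4}$$

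On resonance, the transverse momentum transfer is $\sqrt{q^2-\omega^2}$. This establishes Eq. (7).

As a check, the null geodesic equation is $d\boldsymbol\theta/ds=-\frac12\nabla_\perp\phi$. It gives

$$W=\frac14\int ds\,\langle\nabla_\perp\phi(s,s\mathbf n)\cdot\nabla_\perp\phi(0,\mathbf 0)\rangle ,$$

which reproduces Eq. (8).

## Appendix B: Diffusion Limit

For Poisson kicks with uniform azimuth and any test function $\boldsymbol\eta(s)$,

$$\ln\Big\langle\exp\Big(i\!\int\boldsymbol\eta\cdot d\boldsymbol\theta_B\Big)\Big\rangle=\int_0^L\frac{ds}{1+z}\int_Bd\Gamma\,\big[J_0(|\boldsymbol\eta|\vartheta)-1\big]. \tag{B1}$$

For all real $x$, we have $0\le J_0(x)-1+x^2/4\le x^4/64$. The right side of Eq. (B1) therefore equals

$$-\frac{1-\epsilon}{4}\int_0^Lw\,|\boldsymbol\eta|^2\,ds,\qquad 0\le\epsilon\le\frac{\vartheta_{\max}^2}{16}\max_s|\boldsymbol\eta|^2. \tag{B2}$$

At $\epsilon=0$, this is the characteristic functional of the Brownian motion used in Sec. III. The distribution is resolved by test functions with $|\boldsymbol\eta|^2\sim(\int w\,ds)^{-1}$, for which $\epsilon=O(1/N)$.

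## Appendix C: Gauge Invariance

For a general perturbation $h_{\mu\nu}$, the small-angle rate is Eq. (A4) with $\phi$ replaced by $-h_{\mu\nu}n^\mu n^\nu$, where $n^\mu=(1,\mathbf n)$. A coordinate change generated by $\zeta_\mu$ shifts this combination by a multiple of $n^\mu\partial_\mu(n^\nu\zeta_\nu)$.

In Fourier space, that shift is proportional to $\omega-\mathbf q\cdot\mathbf n$. It vanishes on resonance, so $\Gamma$ and $W$ are gauge invariant.

In the coordinates of Eq. (1), worldlines at fixed $\mathbf x$ are geodesics with proper time $t$. The delay $\tau$ is therefore the one recorded by a freely falling detector.
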